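\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{algorithm,algpseudocode}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator*{\argmax}{arg\,max}

\title[Complexity of the volume-preserving MBO scheme]{A short proof of the
complexity estimate for the volume-preserving MBO scheme}
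\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kr\"amer and Laux solve the thresholding step of the volume-preserving MBO
scheme by an exact algorithm. They show that, for $N$ points sampled from a
manifold and a small time step $h$, a typical iteration costs
$\mathcal{O}(\sqrt h\,N\log N)$. Their proof rests on an $L^2$-estimate for
Lagrange multipliers and on the large-data limit of the constrained scheme. We
give a short proof that needs neither. If the algorithm starts from the center
of the simplex, Markov's inequality bounds its cost by the energy, on any graph.
If it starts from the previous threshold, the isoperimetric inequality limits
the number of expensive iterations. Our bound is uniform in the number of
iterations.

\medskip
\noindent\textbf{Keywords:} Clustering, MBO scheme, volume constraints, running
time, isoperimetric inequality.

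\medskip
\noindent\textbf{Mathematical Subject Classification (MSC2020):}
68Q25; 90C10 (Primary); 58J35; 53Z50 (Secondary).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
When labels are scarce, a clustering method has to draw its information from the
shape of the data, which is usually encoded in a similarity graph. The scheme of
Merriman, Bence, and Osher~\cite{MBO}, carried over to graphs in~\cite{MKB},
improves a given clustering by letting the labels diffuse on this graph and then
rounding them. Prescribing the size of each cluster, as in~\cite{JME}, keeps
clusters from vanishing, but it turns the rounding into an assignment problem
that has to be solved in every iteration.

Kr\"amer and Laux~\cite{KL} proposed an exact algorithm for this problem with
worst-case cost $\mathcal O(N\log N)$. Their main theorem says that, within the
MBO scheme, the cost drops by the factor $\sqrt h$. The aim of the present paper
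is to prove this theorem in a simpler way.

\subsection{The Scheme}
Let $X_N$ be a set of $N$ points with symmetric weights $w\ge0$ and length scale
$\eps>0$. For a time step $h>0$ put
\begin{equation}\label{eq:laplace}
\Delta_Nf(x):=\frac1{N\eps^2}\sum_{y\in X_N}w(x,y)\big(f(x)-f(y)\big),
\qquad A:=e^{-h\Delta_N}.
\end{equation}
The matrix $A$ is symmetric and positive definite, its entries are nonnegative,
and its rows sum to one. For scalar or vector-valued functions we write
$\langle f,g\rangle:=\frac1N\sum_{x\in X_N}f(x)\cdot g(x)$.

Let $2\le P\le N$, and let $V_N\in\N^P$ have entries summing to $N$. A
\emph{clustering} is a map $\chi\colon X_N\to\{e_1,\dots,e_P\}\subset\R^P$. It is
\emph{admissible} if $\sum_x\chi(x)=V_N$. From an initial clustering $\chi^0_N$,
the scheme computes
\begin{equation}\label{eq:scheme}
\chi_N^\ell\in\argmax_{\chi\text{ admissible}}\
\langle\chi,A\chi_N^{\ell-1}\rangle,\qquad\ell=1,2,\dots
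\end{equation}
For every clustering $\chi$, the function $A\chi$ takes values in the simplex
spanned by $e_1,\dots,e_P$. The \emph{thresholding energy} measures the heat
that leaves its own cluster:
\begin{equation}\label{eq:energy}
E(\chi):=\frac1{\sqrt h}\sum_{i=1}^P\langle\chi_i,1-A\chi_i\rangle
=\frac{1-\langle\chi,A\chi\rangle}{\sqrt h}\ge0 .
\end{equation}
The maximizer in \eqref{eq:scheme} is found by thresholding
$A\chi_N^{\ell-1}$ at a suitable vector $m^\ell\in\R^P$, called an order
statistic. The algorithm thresholds at a guess $m$ and then repairs the cluster
sizes one unit at a time.

\subsection{Estimating the Complexity Via Isoperimetry}
The cost of the algorithm is governed by the distance from the guessed
clustering to the set of admissible clusterings. In~\cite{KL} this distance is
estimated by a comparison with the \emph{output} $\chi_N^\ell$, which requires
knowing that $m^\ell$ is close to the center of the simplex. We compare with the
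\emph{input} $\chi_N^{\ell-1}$, which is admissible as well. The argument then
has three steps, phrased in terms of
\[
\osc m:=\max_im_i-\min_im_i .
\]
\begin{enumerate}[1.]
\item If $\osc m$ stays below $1$ by a fixed amount, the guess only relabels
points that have lost a fixed share of their heat. By Markov's inequality there
are $\mathcal O(\sqrt h\,N)$ such points. This settles the start from the center.
\item If $\osc m^\ell$ is close to $1$ or larger, the cluster with the largest
threshold loses its whole boundary layer in iteration $\ell$. The energy drops
in proportion to the size of this layer.
\item By the isoperimetric inequality, the layer contains a fraction of order at
least $\sqrt h$ of all points. Hence the situation of Step~2 occurs only a
bounded number of times.
\end{enumerate}
The first two steps take a few lines each and hold on every weighted graph.

\subsection{Context}
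The theorem and the algorithm are due to Kr\"amer and Laux~\cite{KL}. Their proof
introduces a constrained scheme on the manifold, characterizes its order
statistic variationally, and proves uniqueness and discrete-to-continuum
convergence. It then extends an $L^2$-estimate of Laux and Swartz~\cite{LS} by
means of inner variations, heat kernel expansions, a segment inequality and
Schauder theory. We use none of these steps. We also do not recover them, and
they remain of interest for the limit $h\to0$, which has since been studied by
Kr\"amer~\cite{K}. Like~\cite{KL}, we quote standard heat kernel bounds and the
convergence of the \emph{linear} heat flow on random graphs, due to Laux and
Lelmi~\cite{LL} and Laux and Ullrich~\cite{LU}.

Several ingredients below are borrowed. Lemma~\ref{lem:cost} is
\cite[Theorems~2 and~3]{KL}, and we include its proof for completeness. The
algorithm is of the same primal-dual type as the Hungarian method~\cite{Kuhn};
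see~\cite{TN} for related geometric methods. Counting points by the thresholding
energy appears in \cite[Lemma~4]{KL}. That concavity of the energy implies
dissipation goes back to Esedo\=glu and Otto~\cite{EO}, and to~\cite{JME} in the
constrained case. We bound the initial energy by an argument of
Ledoux~\cite{Led}. Replacing a set by its local majority set, as in
Lemma~\ref{lem:layer}, is a device of Buser~\cite{Bus}.

\section{Main Results}

\subsection{The Algorithm}
Given $u\colon X_N\to\R^P$ and $m\in\R^P$, a clustering $\psi$ is
\emph{induced by $m$} if
\[
\psi(x)=e_j\quad\Longrightarrow\quad u_j(x)-m_j=\max_k\big(u_k(x)-m_k\big).
\]
If $m$ induces an admissible clustering $\psi$, it is called an \emph{order
statistic}. In that case every admissible $\chi$ satisfies
\begin{equation}\label{eq:optimal}
\langle\psi-\chi,u\rangle=\langle\psi-\chi,u-m\rangle\ge0,
\end{equation}
and each point $x$ contributes a nonnegative term to the middle expression. In
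particular, $\psi$ solves \eqref{eq:scheme} if $u=A\chi_N^{\ell-1}$.

Algorithm~\ref{alg} is \cite[Algorithm~1]{KL}. The only difference is that
\cite{KL} also shifts $m$ along $\one=(1,\dots,1)$ to keep $m\cdot\one$ fixed,
which affects neither the induced clusterings nor $\osc m$. We call one pass of
the outer loop an \emph{augmentation}. All ties may be broken arbitrarily.

\begin{algorithm}[ht]
\caption{Search for an order statistic \cite{KL}}\label{alg}
\begin{algorithmic}[1]
\Require Values $u\colon X_N\to\R^P$, sizes $V_N$, and a guess $m\in\R^P$.
\Ensure An order statistic $m$ and an admissible clustering $\psi$ induced by it.
\State Let $\psi$ be a clustering induced by $m$.\label{l:init}
\While{$\psi$ is not admissible}
\State Let $\cI_+$ and $\cI_-$ be the sets of too large and too small clusters.
\State Pick $j\in\cI_-$ and set $\cT\gets\{j\}$.
\While{$j\notin\cI_+$}
\State Find $i\in\cT$, $j\notin\cT$, $x\in\{\psi=e_j\}$ minimizing
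$s=(u(x)-m)\cdot(e_j-e_i)$.\label{l:min}
\State Lower $m_k$ by $s$ for all $k\in\cT$.\label{l:lower}
\State Set $p_j\gets i$, $y_j\gets x$ and $\cT\gets\cT\cup\{j\}$.
\EndWhile
\While{$j\notin\cI_-$}
\State Set $\psi(y_j)\gets e_{p_j}$ and then $j\gets p_j$.\label{l:move}
\EndWhile
\EndWhile
\end{algorithmic}
\end{algorithm}

\subsection{Efficiency Analysis}
We prove the following result, which contains \cite[Theorem~6]{KL}. As there,
the running time is that of Algorithm~\ref{alg} and does not include the
diffusion step.

\begin{theorem*}[Informal version of Theorem~\ref{thm:main}]
Suppose that the data are sampled from a manifold, $h$ is small, and $N$ is large
depending on $h$. Start Algorithm~\ref{alg} from the center $\frac1P\one$ or from
the previous order statistic. Then every iteration of \eqref{eq:scheme} costs
$\mathcal O(\sqrt h\,N\log N)$, with a number of exceptions that is bounded
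independently of $h$, $N$ and the length of the run.
\end{theorem*}

Section~\ref{sec:inner} computes the cost of one call of the algorithm.
Section~\ref{sec:improved} gives the precise theorem, deduces it from three
propositions, and then proves these.

\section{The Cost of One Call of the Algorithm}\label{sec:inner}

Define the \emph{excess} of a clustering $\psi$ by
\[
K(\psi):=\sum_{i=1}^P\big(\#\{\psi=e_i\}-V_{N,i}\big)_+\le N.
\]
This is the smallest number of points that must be relabeled to make $\psi$
admissible.

\begin{lemma}[Cost of one call]\label{lem:cost}
Let $\psi$ be the clustering chosen in line~\ref{l:init}. Algorithm~\ref{alg}
returns an order statistic and an admissible clustering induced by it after
$K(\psi)$ augmentations. It can be implemented to run in time
\[
\mathcal O\big(NP+K(\psi)\,P^2(\log N+P)\big).
\]
\end{lemma}

\begin{proof}
We check that $\psi$ is induced by $m$ at all times. The minimum in
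line~\ref{l:min} exists because a too large cluster lies outside $\cT$, and it is
nonnegative. Line~\ref{l:lower} raises the scores $u_k-m_k$, $k\in\cT$, by $s$.
Labels in $\cT$ therefore stay optimal, and the other labels stay optimal by the
minimality of $s$. Afterwards the clusters $j$ and $p_j$ have the same score at
$y_j$. This tie persists, since both now belong to $\cT$. Hence
line~\ref{l:move} also keeps $\psi$ induced by $m$.

The indices $p_j$ lead back to the first element of $\cT$, which lies in $\cI_-$.
So the last loop transfers one unit of size from a cluster in $\cI_+$ to one in
$\cI_-$ and leaves all other sizes unchanged. The excess drops by one.

For each ordered pair $j\ne i$, store the points of cluster $j$ in a binary heap
with key $u_j(x)-u_i(x)$, and keep pointers to their positions. The keys do not
depend on $m$. Line~\ref{l:init} and the construction of the heaps cost
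$\mathcal O(NP)$. In an augmentation, each inner loop runs at most $P$ times.
Line~\ref{l:min} compares at most $P^2$ heap minima, and line~\ref{l:move} needs
$2(P-1)$ heap updates of cost $\mathcal O(\log N)$.
\end{proof}

\section{Improved Running Time Analysis}\label{sec:improved}

We work in the setting of \cite[Assumption~1]{KL}. The notion of weak $TL^2$
convergence is recalled in Subsection~\ref{sec:transfer}.

\begin{assumption}\label{ass}\
\begin{itemize}
\item The set $X_N$ consists of the first $N$ terms of an i.i.d.\ sequence with
law $\mu=\rho\Vol_M$. Here $M\subset\R^D$ is a smooth, closed, connected manifold
of dimension $d$, and $\rho$ is smooth and positive.
\item In \eqref{eq:laplace} we have $\eps=\eps_N$ and
$w(x,y)=\eps_N^{-d}\eta(|x-y|/\eps_N)$, where $\eps_N\to0$ and
$N\eps_N^d/\log N\to\infty$. The profile $\eta\ge0$ is non-increasing, decays
exponentially, and is positive and continuous at $0$.
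\item The sizes satisfy $V_N/N\to V$, where $v:=\min_iV_i>0$.
\item The clusterings $\chi_N^0$ converge weakly in $TL^2$ to a partition
$\chi^0\colon M\to\{e_1,\dots,e_P\}$ with volumes $\int_M\chi^0\,d\mu=V$ and
finite perimeter. We set
\[
E_0:=1+\sum_{i=1}^P\int_M\rho\,d|\nabla\chi_i^0|.
\]
\end{itemize}
\end{assumption}

\begin{rem}
We have spelled out two conditions that \cite{KL} uses without listing them in
the assumption. The identity $\int_M\chi^0\,d\mu=V$ expresses that the scheme
preserves volume. It makes $\chi^0$ a competitor in the dissipation estimate
\cite[Lemma~10]{KL}. The condition $v>0$ is needed in \cite[Proposition~2]{KL},
where $h$ has to be small compared to $v$. We do not require $\chi_N^0$ to be
exactly admissible.
\end{rem}

From now on $c$ and $C$, with or without index, denote positive constants that
depend only on $M$, $\rho$ and $\eta$.

\begin{theorem}[Running time in the MBO scheme]\label{thm:main}
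Under Assumption~\ref{ass} there is $h_0>0$ such that, almost surely, for every
$h<h_0$ there is $N_0(h)$ with the following property. Let $N>N_0(h)$ and
$L\in\N$. Compute $\chi_N^\ell$ and its order statistic $m^\ell$ for
$\ell=1,\dots,L$ by Algorithm~\ref{alg}, using any guess for $\ell=1$ and either
$\frac1P\one$ or $m^{\ell-1}$ for $\ell\ge2$. Then the total running time of
Algorithm~\ref{alg} is at most
\begin{equation}\label{eq:main}
CE_0\Big(L\sqrt h+\frac1v\Big)P^2N(\log N+P).
\end{equation}
In particular, for every $0<\delta<\frac1{2P}$ it is
\begin{equation}\label{eq:KL}
\mathcal O\Big(\Big(L\sqrt h\,\frac{P}{1-2\delta P}+\frac1{\delta^2}\Big)
P^2N(\log N+P)\Big).
\end{equation}
\end{theorem}

The bound \eqref{eq:KL} is that of \cite[Theorem~6]{KL}, for all $\delta$ for
which its first term is positive. It follows from \eqref{eq:main} because
$P/(1-2\delta P)\ge1$ and $\delta^{-2}\ge1$. The implicit constant depends on
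$E_0$ and $v$, as it does in \cite{KL}. There, Proposition~2 gives the term
$\delta^{-2}$ a factor of order $P^6v^{-4}(1+Lh)E_0^6$, where we have $E_0/v$.
Note also that our $N_0$ does not depend on $L$.

The proof has three components. The first two do not use Assumption~\ref{ass}.

\begin{proposition}[Small oscillation is cheap]\label{prop:count}
Let $\chi$ be admissible and $u=A\chi$. If $\psi$ is induced by a vector $m$ with
$\osc m<1$, then
\[
K(\psi)\le\frac{2\sqrt h\,N}{1-\osc m}\,E(\chi).
\]
\end{proposition}

\begin{proposition}[Large oscillation dissipates energy]\label{prop:diss}
Let $\chi$ be a clustering and $u=A\chi$. Let $\chi'$ be an admissible clustering
induced by $m$.
\begin{enumerate}[(i)]
\item We have $E(\chi')\le E(\chi)+2K(\chi)/(\sqrt h\,N)$.
\item If $\chi$ is admissible and $m_i=\max_km_k$, then
\[
E(\chi)-E(\chi')\ge\frac2{\sqrt h}\,
\big\langle\chi_i,(\osc m-A\chi_i)_+\big\rangle .
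\]
\end{enumerate}
\end{proposition}

The third component contains everything we need from the geometry of the data.

\begin{proposition}[Initial energy and boundary layers]\label{prop:geom}
Under Assumption~\ref{ass} there are constants $c_1$, $C_1$ and
$\gamma\in(0,\frac14]$, depending only on $M$, $\rho$ and $\eta$, and there is
$h_0>0$, such that the following holds almost surely. For every $h<h_0$ and all
sufficiently large $N$,
\begin{enumerate}[(i)]
\item $E(\chi_N^0)\le C_1E_0$;
\item every admissible $\chi$ with $E(\chi)\le2C_1E_0$ satisfies
\[
\big\langle\chi_i,(1-\gamma-A\chi_i)_+\big\rangle\ge c_1v\sqrt h
\qquad\text{for all }i=1,\dots,P.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $h<h_0$. Both $\frac1N\sum_x\chi_N^0(x)$ and $V_N/N$ tend to $V$, so
$K(\chi^0_N)/N\to0$. Choose $N_0$ such that for $N>N_0$ the conclusions of
Proposition~\ref{prop:geom} hold, $2K(\chi_N^0)\le C_1E_0\sqrt h\,N$, and
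$\sqrt h\log N\ge1$. Since admissible clusterings have no excess,
Proposition~\ref{prop:diss}(i) gives
\begin{equation}\label{eq:monotone}
2C_1E_0\ge E(\chi_N^1)\ge E(\chi_N^2)\ge\dots\ge0 .
\end{equation}

Call an iteration $\ell\ge2$ \emph{bad} if $\osc m^\ell>1-\gamma$. By
Propositions~\ref{prop:diss}(ii) and~\ref{prop:geom}(ii), a bad iteration lowers
the energy by at least $2c_1v$. So at most $C_1E_0/(c_1v)$ iterations are bad.

For $\ell=1,2$ and for each iteration that directly follows a bad one, we bound
the number of augmentations by $N$. In every other iteration the input is
admissible and the guess has oscillation at most $1-\gamma$. By
Proposition~\ref{prop:count}, such an iteration needs at most
$4C_1E_0\sqrt h\,N/\gamma$ augmentations. Altogether there are at most
\[
\Big(2+\frac{C_1E_0}{c_1v}+\frac{4C_1E_0}{\gamma}\,L\sqrt h\Big)N
\le CE_0\Big(L\sqrt h+\frac1v\Big)N
\]
augmentations. Now Lemma~\ref{lem:cost} yields \eqref{eq:main}. The set-up cost
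$\mathcal O(LNP)$ is absorbed because $\sqrt h\log N\ge1$.
\end{proof}

\subsection{Two Estimates on Arbitrary Graphs}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
As $\chi$ is admissible, $K(\psi)\le\#\{\psi\ne\chi\}$. Suppose that
$\chi(x)=e_i$ and $\psi(x)=e_j$ with $j\ne i$. Since $u(x)$ lies in the simplex
and $\psi$ is induced by $m$,
\[
2u_i(x)-1\le u_i(x)-u_j(x)\le m_i-m_j\le\osc m .
\]
Thus $1-\chi(x)\cdot u(x)\ge\frac12(1-\osc m)$. The claim follows, because the
function $1-\chi\cdot u$ is nonnegative and its sum over $X_N$ is
$\sqrt h\,NE(\chi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diss}]
Since $A$ is symmetric and positive definite,
\begin{equation}\label{eq:concave}
\sqrt h\,\big(E(\chi)-E(\chi')\big)
=2\langle\chi'-\chi,u\rangle+\langle\chi'-\chi,A(\chi'-\chi)\rangle
\ge2\langle\chi'-\chi,u\rangle .
\end{equation}

(i) Let $\tilde\chi$ be admissible and differ from $\chi$ at $K(\chi)$ points. By
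\eqref{eq:optimal} we have
$\langle\chi'-\chi,u\rangle\ge\langle\tilde\chi-\chi,u\rangle\ge-K(\chi)/N$.
Insert this into \eqref{eq:concave}.

(ii) By \eqref{eq:optimal}, $\langle\chi'-\chi,u\rangle$ is the average of the
nonnegative function $(\chi'-\chi)\cdot(u-m)$. Choose $j$ with $m_j=\min_km_k$.
At a point where $\chi=e_i$, this function is at least
\[
(u_j-m_j)-(u_i-m_i)\ge\osc m-u_i .
\]
So it is at least $\chi_i\,(\osc m-u_i)_+$ everywhere, and \eqref{eq:concave}
gives the claim.
\end{proof}

\begin{rem}
These two estimates already treat the start from the center on an arbitrary
weighted graph, for all $h$ and $N$. If $\chi_N^0$ is admissible, every iteration
then needs at most $2\sqrt h\,NE(\chi_N^0)$ augmentations.
\end{rem}

\subsection{Boundary Layers on the Manifold}
The large-data limit of $\Delta_N$ has the form
\[
\cL f=-\frac1\rho\divv(a\nabla f)
\]
with a smooth function $a>0$ determined by $\rho$ and $\eta$. For the
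normalization \eqref{eq:laplace}, $a$ is a constant multiple of $\rho^2$, while
\cite{KL} writes the limit with $a=\rho$. The form of $a$ plays no role below.

The operator $\cL$ is the weighted Laplacian for the measure $\mu$ and the metric
of $M$ multiplied by $\rho/a$. Hence $e^{-t\cL}$ preserves constants and has a
smooth, symmetric, positive kernel $p(t,x,y)$ with respect to $\mu$. We use four
standard facts about closed connected weighted manifolds. For $0<r,t\le1$,
bounded $f$ and Lipschitz $\phi$,
\begin{gather}
cr^d\le\mu(B_r(x))\le Cr^d,\label{eq:vol}\\
p(t,x,y)\ge ct^{-d/2}e^{-C\dist^2(x,y)/t},\label{eq:lower}\\
\|\nabla e^{-t\cL}f\|_\infty\le Ct^{-1/2}\|f\|_\infty,\label{eq:grad}\\
\int_M\int_M|\phi(x)-\phi(y)|\,d\mu(x)\,d\mu(y)\le C\int_M|\nabla\phi|\,d\mu .
\label{eq:poincare}
\end{gather}
Here $B_r(x)$ is the open geodesic ball. The bounds \eqref{eq:lower} and
\eqref{eq:grad} come from the Gaussian estimates for $p$ and $\nabla p$
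\cite{LY,Set}, which are collected in \cite[Section~3]{LL}. The Poincar\'e
inequality \eqref{eq:poincare} is the functional form of the isoperimetric
inequality; see for instance \cite{Heb}.

Write $H:=e^{-h\cL}$. The next lemma says that a set which keeps most of its heat
still loses a fixed share of it on a layer of volume at least of order $\sqrt h$.

\begin{lemma}[Size of the boundary layer]\label{lem:layer}
There are $c_0>0$ and $\gamma\in(0,\frac14]$, depending only on $M$, $\rho$ and
$\eta$, with the following property. Let $h\le1$ and $\alpha>0$, and let
$F\subset M$ be measurable with
\[
\alpha\le\mu(F)\le1-\alpha
\qquad\text{and}\qquad
\int_F(1-H1_F)\,d\mu\le\frac{\gamma\alpha}2 .
\]
Then $S:=\{x\in F: H1_F(x)\le1-2\gamma\}$ satisfies $\mu(S)\ge c_0\alpha\sqrt h$.
\end{lemma}

\begin{proof}
Put $r:=\sqrt h$. By \eqref{eq:vol} and \eqref{eq:lower} we can choose $\gamma$
such that, for all $z\in M$ and all measurable $G\subset M$,
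\begin{equation}\label{eq:half}
\mu(G\cap B_r(z))\ge\tfrac12\mu(B_r(z))
\quad\Longrightarrow\quad H1_G\ge2\gamma\ \text{ on }B_{2r}(z).
\end{equation}
Consider the set where $F$ has the local majority, and its inner collar:
\[
W:=\big\{z\in M:\mu(F\cap B_r(z))\ge\tfrac12\mu(B_r(z))\big\},\qquad
Z:=\{z\in W:\dist(z,W^c)<r\}.
\]

\emph{Step 1: Both $W$ and $W^c$ are large.}
Applying \eqref{eq:half} to $F$ and to $F^c$ shows that $|1_F-H1_F|\ge2\gamma$ on
the symmetric difference $W\triangle F$. Since $H$ preserves integrals,
\[
2\gamma\,\mu(W\triangle F)\le\int_M|1_F-H1_F|\,d\mu
=2\int_F(1-H1_F)\,d\mu\le\gamma\alpha .
\]
Hence $\frac\alpha2\le\mu(W)\le1-\frac\alpha2$, and so
$\mu(W)\mu(W^c)\ge\frac\alpha4$.

\emph{Step 2: We have $\mu(Z)\ge c\alpha r$.}
The Lipschitz function $\phi:=\min\{1,\dist(\cdot,W^c)/r\}$ equals $0$ on $W^c$
and $1$ on $W\setminus Z$. The gradient of a Lipschitz function vanishes almost
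everywhere on each level set, so $|\nabla\phi|\le r^{-1}1_Z$ almost everywhere.
By Step~1 and \eqref{eq:poincare},
\[
\frac\alpha4-\mu(Z)\le\mu(W\setminus Z)\,\mu(W^c)\le\frac Cr\,\mu(Z).
\]
The claim follows because $r\le1$.

\emph{Step 3: We have $\mu(S)\ge c\mu(Z)$.}
Let $z\in Z$ and pick $z'\in W^c$ with $\dist(z,z')<r$. By \eqref{eq:half} for
$G=F^c$, we have $H1_F\le1-2\gamma$ on $B_{2r}(z')\supset B_r(z)$. Therefore
$F\cap B_r(z)\subset S$. As $z\in W$, the set $S$ fills at least half of
$B_r(z)$. Integrating over $z\in Z$ and using \eqref{eq:vol} and Fubini's theorem,
we obtain
\[
cr^d\mu(Z)\le\int_M\mu(S\cap B_r(z))\,d\mu(z)
=\int_S\mu(B_r(x))\,d\mu(x)\le Cr^d\mu(S).
\]
Steps~2 and~3 together prove the lemma.
\end{proof}

\subsection{From the Manifold to the Graph}\label{sec:transfer}
Almost surely the empirical measures converge weakly to $\mu$. Hence there are
maps $T_N\colon M\to X_N$ with $\mu(T_N^{-1}(x))=\frac1N$ for all $x\in X_N$ and
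$\int_M\dist^2(T_N(y),y)\,d\mu(y)\to0$. Functions $f_N$ on $X_N$ converge to $f$
weakly (strongly) \emph{in $TL^2$} if $f_N\circ T_N\to f$ weakly (strongly) in
$L^2(\mu)$; see \cite{GTS,LL}.

The only result on random graphs that we need is the following one, which is
also an input in \cite{KL}. It goes back to \cite[Theorem~2]{LL}; for the present
range of $\eps_N$ see \cite[Theorem~4.3 and Corollary~4.5]{LU}.

\begin{theorem}[Convergence of the heat flow \cite{LL,LU}]\label{thm:heat}
Under the first two items of Assumption~\ref{ass}, the following holds almost
surely. If $f_N\to f$ weakly in $TL^2$, then $e^{-t\Delta_N}f_N\to e^{-t\cL}f$
strongly in $TL^2$ for every $t>0$.
\end{theorem}

The theorem also applies along subsequences. Indeed, at the missing indices one
can insert the averages of $f$ over the cells $T_N^{-1}(x)$, which converge
to~$f$.

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
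Fix a sample for which Theorem~\ref{thm:heat} holds, and let $h\le1$.

(i) Let $F=\{\chi^0_i=1\}$. The function $\chi_{N,i}^0$ converges weakly and
$A\chi^0_{N,i}$ converges strongly in $TL^2$. Hence
$\langle\chi^0_{N,i},1-A\chi^0_{N,i}\rangle$ tends to
\[
\int_F(1-H1_F)\,d\mu
=-\int_0^h\!\int_F\divv\big(a\nabla e^{-t\cL}1_F\big)\,d\!\Vol_M\,dt
\le C\sqrt h\int_M\rho\,d|\nabla1_F| .
\]
Here we used the heat equation, then the divergence theorem and \eqref{eq:grad}.
Summing over $i$ gives $\lim_NE(\chi_N^0)\le C_1(E_0-1)$, which proves (i).

(ii) We first observe that
\begin{equation}\label{eq:kappa}
\kappa_N:=\max_{f\colon X_N\to\{0,1\}}
\big\|(Af)\circ T_N-H(f\circ T_N)\big\|_{L^1(\mu)}\longrightarrow0 .
\end{equation}
Let $f_N$ attain the maximum. Every subsequence has a further subsequence along
which $f_N\circ T_N$ converges weakly in $L^2(\mu)$ to some $f$. Along it, both
terms in \eqref{eq:kappa} converge strongly to $Hf$: the first by
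Theorem~\ref{thm:heat}, and the second because $H$ is a compact operator. This
proves \eqref{eq:kappa}.

Take $c_0$ and $\gamma$ from Lemma~\ref{lem:layer}, and set
\[
c_1:=\frac{\gamma c_0}4,\qquad
\sqrt{h_0}:=\min\Big\{1,\frac{\gamma v}{12C_1E_0}\Big\}.
\]
Let $h<h_0$. Let $N$ be so large that $\kappa_N\le\sqrt h\min\{c_1v,C_1E_0\}$ and
that $\frac v2\le V_{N,i}/N\le1-\frac v2$ for all $i$. Given $\chi$ and $i$ as in
(ii), the set $F:=\{\chi_i\circ T_N=1\}$ has measure $V_{N,i}/N$, and
\[
\int_F(1-H1_F)\,d\mu\le\langle\chi_i,1-A\chi_i\rangle+\kappa_N
\le3C_1E_0\sqrt h\le\frac{\gamma v}4 .
\]
So Lemma~\ref{lem:layer} applies with $\alpha=\frac v2$, and we conclude that
\begin{align*}
\big\langle\chi_i,(1-\gamma-A\chi_i)_+\big\rangle
&\ge\int_F(1-\gamma-H1_F)_+\,d\mu-\kappa_N\\
&\ge\gamma\mu(S)-\kappa_N\ge2c_1v\sqrt h-\kappa_N\ge c_1v\sqrt h .\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

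\bibitem{Bus} P.~Buser. A note on the isoperimetric constant.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 15:213--230, 1982.

\bibitem{EO} S.~Esedo\=glu and F.~Otto. Threshold dynamics for networks with
arbitrary surface tensions. \emph{Comm. Pure Appl. Math.}, 68:808--864, 2015.

\bibitem{GTS} N.~Garc\'ia Trillos and D.~Slep\v{c}ev. Continuum limit of total
variation on point clouds. \emph{Arch. Ration. Mech. Anal.}, 220:193--241, 2016.

\bibitem{Heb} E.~Hebey. \emph{Nonlinear Analysis on Manifolds: Sobolev Spaces and
Inequalities}. Courant Lecture Notes in Mathematics 5, 1999.

\bibitem{JME} M.~Jacobs, E.~Merkurjev, and S.~Esedo\=glu. Auction dynamics: a
volume constrained MBO scheme. \emph{J. Comput. Phys.}, 354:288--310, 2018.

\bibitem{K} F.~Kr\"amer. Weighted, multiphase, volume-preserving mean curvature
flow as limit of the MBO scheme on manifolds. arXiv:2508.09064, 2025.

\bibitem{KL} F.~Kr\"amer and T.~Laux. An efficient volume-preserving MBO scheme
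for data clustering and classification. arXiv:2412.17694, 2024.

\bibitem{Kuhn} H.~W. Kuhn. The Hungarian method for the assignment problem.
\emph{Naval Res. Logist. Quart.}, 2:83--97, 1955.

\bibitem{LL} T.~Laux and J.~Lelmi. Large data limit of the MBO scheme for data
clustering: $\Gamma$-convergence of the thresholding energies.
arXiv:2112.06737, 2021.

\bibitem{LS} T.~Laux and D.~Swartz. Convergence of thresholding schemes
incorporating bulk effects. \emph{Interfaces Free Bound.}, 19:273--304, 2017.

\bibitem{LU} T.~Laux and A.~Ullrich. Median filter method for mean curvature flow
using a random Jacobi algorithm. arXiv:2410.07776, 2024.

\bibitem{Led} M.~Ledoux. A simple analytic proof of an inequality by P.~Buser.
\emph{Proc. Amer. Math. Soc.}, 121:951--959, 1994.

\bibitem{LY} P.~Li and S.-T. Yau. On the parabolic kernel of the Schr\"odinger
operator. \emph{Acta Math.}, 156:153--201, 1986.

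\bibitem{MKB} E.~Merkurjev, T.~Kosti\'c, and A.~L. Bertozzi. An MBO scheme on
graphs for classification and image processing.
\emph{SIAM J. Imaging Sci.}, 6:1903--1930, 2013.

\bibitem{MBO} B.~Merriman, J.~K. Bence, and S.~J. Osher. Motion of multiple
junctions: a level set approach. \emph{J. Comput. Phys.}, 112:334--363, 1994.

\bibitem{Set} A.~G. Setti. Gaussian estimates for the heat kernel of the weighted
Laplacian and fractal measures. \emph{Canad. J. Math.}, 44:1061--1078, 1992.

\bibitem{TN} T.~Tokuyama and J.~Nakano. Efficient algorithms for the Hitchcock
transportation problem. \emph{SIAM J. Comput.}, 24:563--578, 1995.

\end{thebibliography}

\end{document}
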